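\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[Matchings and universality in Wakeford's problem]{Matchings and universality in Wakeford's problem on canonical forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wakeford asked which sets of monomials can be removed from a generic form of degree $d$ in $q$ variables by a linear substitution. The theory of matchings in groups grew out of this question. We prove that the problem is universal in every degree $d\geq 3$: up to a nonzero factor, every symbolic determinant is the determinant that decides whether some set of $q(q-1)$ monomials is removable. Thus Wakeford's problem is polynomial-time equivalent to Edmonds' problem, already for cubics, and an efficiently verifiable description of the obstructions to removability would imply circuit lower bounds. In the positive direction, we use free probability to show that a set is removable whenever it has a sufficiently diffuse fractional matching. Consequently, in all degrees, the obvious dimension count is asymptotically sufficient for every set $A$ such that each monomial has $o(q/\log^3 q)$ neighbors in $A$.
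\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

Let $A$ be a set of monomials of degree $d$ in $q\geq 2$ variables. The set $A$ is \emph{removable} if a generic complex form of degree $d$ can be transformed, by an invertible linear substitution, into a form in which no member of $A$ occurs. A removable set has at most $q(q-1)$ elements. Wakeford \cite{Wakeford} showed that the monomials $x_ix_j^{d-1}$, $i\neq j$, form a removable set, and he asked which other sets are removable.

Fan and Losonczy \cite{FL} related this question to a combinatorial one. In the group of Laurent monomials, consider the set of \emph{moves}
\[
B=\{x_j/x_i : 1\leq i\neq j\leq q\}.
\]
A \emph{matching} of $A$ is an injection $f\colon A\to B$ such that each product $af(a)$ is a monomial (with no negative exponent) outside $A$. Removability is governed by the rank of a symbolic matrix $\mathcal M_A$, with rows indexed by $A$ and columns by $B$, and the terms of its maximal minors correspond to the matchings. Hence every removable set has a matching. In the other direction, $A$ is removable if it has an \emph{acyclic} matching, meaning one that is determined by the multiset of its products. Acyclic matchings exist when $|A|=q(q-1)$ and every member of $A$ involves all the variables \cite{AFKL,FL}. The case $q=2$ of Wakeford's problem was settled by Reznick \cite{Reznick}.

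Matchings have since been studied in abelian groups \cite{Losonczy}, in field extensions \cite{EL,ALpartial}, and in the independence groups of Aliabadi and Losonczy \cite{AL}, which include both settings. In each case matchability is characterized by inequalities of Hall--Rado type, so that a failure of matchability always has a short explanation. In this paper we return to the problem that motivated these theories. We ask whether removability has a characterization of the same kind, and when the existence of matchings is enough to guarantee it.

Our first main result, Theorem~\ref{universality}, shows that the determinants $\det\mathcal M_A$ are as complicated as determinants can be. Let $d\geq3$, and let $L$ be any square matrix whose entries are zeros and indeterminates $\xi_k$, with repetitions allowed. We construct, in polynomial time for fixed $d$, a set $A$ of $q(q-1)$ monomials of degree $d$ for which
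\[
\det\mathcal M_A \,=\, D\cdot\det L .
\]
Here $D\neq0$, and the $\xi_k$ are identified with algebraically independent quotients of coefficients of the form.

The task of deciding whether a symbolic determinant is identically zero is known as \emph{Edmonds' problem} \cite{Edmonds}. It is easily solved by a randomized algorithm, but finding an efficient deterministic one is a central open problem of complexity theory. Corollary~\ref{equivalence} states that Wakeford's problem in any fixed degree $d\geq3$ is polynomial-time equivalent to Edmonds' problem. By a theorem of Kabanets and Impagliazzo \cite{KI}, any criterion supplying efficiently verifiable obstructions to removability, even for cubics, would therefore prove circuit lower bounds that are at present out of reach. The degree bound is best possible, in the sense that for quadrics the problem reduces to bipartite matching (Proposition~\ref{quadrics}). We also find, in every degree $d\geq3$, sets of $q(q-1)$ monomials that have a matching but are not removable, and others that are removable but have no acyclic matching (Corollary~\ref{neither}).

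Our second main result identifies a large class of sets for which matchings do give the answer asymptotically. Theorem~\ref{fractional criterion} shows that $A$ is removable if it has a fractional matching that gives weight at most $1-\varepsilon$ to each move and at most $c\varepsilon^4/\log^3q$ to each product, where $c>0$ is an absolute constant. To describe a consequence, write $A_J$ for the set of members of $A$ that involve only variables from a set $J$. Every removable set satisfies
\[
|A_J|\,\leq\,|J|(q-1)\qquad\text{for all }J.
\]
According to Corollary~\ref{dimension count}, the slightly stronger inequalities
\[
|A_J|\,\leq\,(1-\varepsilon)|J|(q-1)\qquad\text{for all }J
\]
imply removability, provided that no monomial is one move away from more than $c'\varepsilon^4q/\log^3q$ members of $A$, for another absolute constant $c'>0$. There is no restriction on the degree or on the supports of the monomials. For $\varepsilon=1/2$, the proviso is sharp up to a factor of order $\log^3q$ (Example~\ref{quadric example}). The proof does not construct an acyclic matching. It evaluates $\mathcal M_A$ at a suitably weighted Gaussian form and applies a theorem of Bandeira, Boedihardjo, and van Handel \cite{BBvH}.

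We do not obtain a combinatorial description of all removable sets. Theorem~\ref{universality} shows what such a description would have to accomplish.

Section~\ref{Prelims} recalls the matrix $\mathcal M_A$ and treats quadrics. Section~\ref{Completion} shows how to embed certain sparse matrices as diagonal blocks of $\mathcal M_A$. Universality and its consequences are proved in Section~\ref{UniSec}. Section~\ref{FracSec}, which depends only on Section~\ref{Prelims}, contains the fractional matching criterion.

\section{Preliminaries}\label{Prelims}

We first fix notation and recall the linearization of Wakeford's problem. From now on, variables are denoted by arbitrary letters, and $\deg_x(a)$ is the exponent of the variable $x$ in the monomial $a$. Two monomials are \emph{neighbors} if their quotient is a move.

\begin{definition}\label{matrix def}
For each monomial $b\notin A$ of degree $d$, let $c_b$ be an indeterminate, and put $c_b=0$ for $b\in A$. The matrix $\mathcal M_A$ has rows indexed by $A$ and columns indexed by $B$. Its entry in row $a$ and column $x'/x$ is
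\[
\deg_x(a)\,c_{ax'/x}
\]
if $x$ divides $a$, and is $0$ otherwise.
\end{definition}

Any two of $a$, $\beta$, and $a\beta$ determine the third. Hence each $c_b$ occurs at most once in any row or column.

The following criterion is an instance of the classical Lasker--Wakeford theorem (see \cite{FL,Reznick}). We include the proof in order to fix the normalization.

\begin{proposition}\label{rank criterion}
The set $A$ is removable if and only if $\mathcal M_A$ has rank $|A|$ over the field of rational functions in the $c_b$.
\end{proposition}

\begin{proof}
Let $V$ be the space of forms of degree $d$, and let $U$ be the span of the monomials outside $A$. Removability means that the substitution map $\mathrm{GL}_q(\mathbb C)\times U\to V$ is dominant. In characteristic zero, this holds if and only if its differential is surjective at some point. By equivariance, we need only consider points $(1,F)$. There the image of the differential is spanned by $U$ and the forms $x\,\partial F/\partial x'$ with $x\neq x'$.

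Write $F=\sum_b c_b\,b/b!$, where $b!$ is the product of the factorials of the exponents of $b$. The coefficient of $a/a!$ in $x\,\partial F/\partial x'$ is the entry of $\mathcal M_A$ in row $a$ and column $x'/x$. Thus the differential is surjective exactly when $\mathcal M_A$, evaluated at $F$, has rank $|A|$.
\end{proof}

The rows indexed by $A_J$ vanish outside the columns $x'/x$ with $x\in J$. Therefore every removable set satisfies
\begin{equation}\label{necessary}
|A_J|\,\leq\,|J|(q-1)\qquad\text{for every set of variables }J.
\end{equation}

In degree two the problem has an elementary solution.

\begin{proposition}\label{quadrics}
A set $A$ of quadratic monomials in $x_1,\ldots,x_q$ is removable if and only if there is a permutation $\pi$ such that $x_ix_{\pi(i)}\notin A$ for all $i$.
\end{proposition}

\begin{proof}
The nondegenerate quadrics form a dense orbit. Hence $A$ is removable if and only if the symmetric matrix $(c_{x_ix_j})$ has nonzero determinant. This requires a permutation as in the statement. Conversely, two such permutations contribute the same monomial to the determinant only if they differ by reversing some cycles. They then have the same sign, so there is no cancellation.
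\end{proof}

\section{Quadratic Patterns and Their Completions}\label{Completion}

The matrix $\mathcal M_A$ cannot be prescribed freely. All $q(q-1)$ columns are always present, and an entry can be made to vanish only by adding a monomial to $A$, which creates another row. In this section we show that the unwanted columns and the additional rows can be collected in a nonsingular block.

\begin{definition}\label{pattern def}
Let $W$ be a finite set of variables with two disjoint subsets $S$ and $T$, whose members are called \emph{sources} and \emph{sinks}. A \emph{quadratic pattern} on $W$ consists of a set of moves
\[
\Lambda\subseteq\{t/s: s\in S,\ t\in T\}
\]
and disjoint sets $R,Z$ of squarefree quadratic monomials in $W$, subject to two conditions:
\begin{itemize}
\item[(P1)] $|R|=|\Lambda|$, and no member of $R$ is divisible by a sink.
\item[(P2)] If $z\in Z$, $t/s\in\Lambda$, and $s$ divides $z$, then $zt/s\in Z$.
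\end{itemize}
The \emph{matrix} $K$ of the pattern has rows indexed by $R$ and columns by $\Lambda$. Its entry in row $r$ and column $t/s$ is an indeterminate $[rt/s]$ if $s$ divides $r$ and $rt/s\notin Z$, and is $0$ otherwise. Here $[m]$ depends only on the monomial $m$, and different monomials give different indeterminates.
\end{definition}

We will use the following observation twice.

\begin{lemma}\label{deletion}
Let $M$ be a square matrix whose entries are scalar multiples of indeterminates, and let $\mathcal C$ be a set of indeterminates. Suppose that the nonzero entries involving members of $\mathcal C$ lie in distinct rows and distinct columns. If the matrix $M'$ obtained by deleting these rows and columns is nonsingular, then so is $M$.
\end{lemma}

\begin{proof}
Suppose there are $k$ such entries. The part of $\det M$ of degree $k$ in $\mathcal C$ is, up to sign, their product times $\det M'$.
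\end{proof}

\begin{proposition}[Completion]\label{completion}
Let $d\geq3$, and let $K$ be the matrix of a quadratic pattern. Put $q=|W|+2|S|+|Z|+4$. There is an explicit set $A$ of $q(q-1)$ monomials of degree $d$ in $q$ variables such that, after permuting rows and columns,
\[
\mathcal M_A=\begin{pmatrix}M_0&0\\ *&K\end{pmatrix},
\qquad \det M_0\neq0 .
\]
The indeterminates of $K$ are identified here with distinct indeterminates $c_b$.
\end{proposition}

\begin{proof}
Adjoin to $W$ four variables $o,y,h,h'$, two variables $p_s,p_s'$ for each $s\in S$, and a variable $\kappa_z$ for each $z\in Z$. Put
\[
\omega=y^{d-3}\qquad\text{and}\qquad \Lambda_0=\{\kappa_z/o:z\in Z\}.
\]
Letting $x$ and $x'$ range over all $q$ variables, define
\begin{align*}
A_1&=\{x(x')^{d-1}: x\neq x',\ x'\notin S,\ x'/x\notin\Lambda\cup\Lambda_0\},\\
A_2&=\{\omega p_sp_s'x: s\in S,\ x\notin\{s,p_s,p_s'\}\},\\
A_3&=\{\omega hh'x: s\in S,\ x\in\{p_s,p_s'\}\},\\
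A_4&=\{\omega oz: z\in Z\},\\
A_5&=\{\omega or: r\in R\},
\end{align*}
and let $A$ be their union.

The listed monomials are distinct. Indeed, a member of $A_1$ involves exactly two variables, and it determines the pair $(x,x')$ because $d-1\geq2$. Every other listed monomial is $\omega$ times a squarefree cubic. This cubic contains a pair $p_s,p_s'$ in the case of $A_2$, exactly one of these variables in the case of $A_3$, and none of them in the cases of $A_4$ and $A_5$.

To the displayed members of $A_1,A_2,A_3,A_4$, assign the moves
\[
x'/x,\qquad s/x,\qquad s/x,\qquad \kappa_z/o,
\]
respectively. This is a bijection from $A\setminus A_5$ to $B\setminus\Lambda$. By (P1), we have $|A|=q(q-1)$. Let $M_0$ be the square submatrix of $\mathcal M_A$ with rows $A\setminus A_5$ and columns $B\setminus\Lambda$.

\textbf{Step 1: the zero block.} Suppose that $t/s\in\Lambda$ and that $s$ divides $a\in A\setminus A_5$. We must show that $at/s\in A$.

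If $a\in A_1$, then $a=s(x')^{d-1}$ with $x'\notin S$ and $x'/s\notin\Lambda$. In particular $x'\neq t$. As $t$ is neither a source nor $o$, we have $x'/t\notin\Lambda\cup\Lambda_0$, and so $t(x')^{d-1}\in A_1$. If $a\in A_2$, the move replaces the factor $x=s$ by $t$, and the result is again in $A_2$. No member of $A_3$ is divisible by a source. For $a\in A_4$, the assertion is (P2).

\textbf{Step 2: the block $K$.} Let $r\in R$ and $t/s\in\Lambda$, with $s$ dividing $r$. By (P1), the monomial $m=rt/s$ is squarefree and does not belong to $R$. Hence $\omega om\in A$ if and only if $m\in Z$. Setting $[m]=c_{\omega om}$ therefore identifies the submatrix on $A_5\times\Lambda$ with $K$.

\textbf{Step 3: $M_0$ is nonsingular.} Consider first the indeterminates $c_b$ with $b=(x')^d$ and $x'\notin S$. The neighbors of $(x')^d$ are the monomials $x(x')^{d-1}$. Thus these indeterminates occur in $M_0$ exactly where a row of $A_1$ meets its assigned column. By Lemma~\ref{deletion}, we may delete these rows and columns. The remaining rows are $A_2\cup A_3\cup A_4$. The remaining columns are the moves $s/x$ with $s\in S$, together with $\Lambda_0$.

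Next consider the monomials $b=\omega p_sp_s's$, none of which is in $A$. If $c_b$ occurs in a remaining column, then the numerator of that column divides $b$. So the column is $s/x$ for some $x\neq s$, and the row is $\omega p_sp_s'x$. This monomial is a remaining row precisely when $x\notin\{p_s,p_s'\}$. Hence these indeterminates occur exactly where a row of $A_2$ meets its assigned column, and we may delete these rows and columns as well.

We are left with the rows $A_3\cup A_4$ and their assigned columns. The row $\omega hh'x\in A_3$, where $x\in\{p_s,p_s'\}$, has exactly one nonzero entry, namely $c_{\omega hh's}$ in column $s/x$. The rows of $A_4$ vanish outside $\Lambda_0$, and on $\Lambda_0$ they form the matrix
\[
\bigl(c_{\omega\kappa_{z'}z}\bigr)_{z,z'\in Z}.
\]
The monomials $\omega\kappa_{z'}z$ are distinct and lie outside $A$, so the entries of this matrix are distinct indeterminates. It is therefore nonsingular, and hence so is $M_0$.
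\end{proof}

\section{Universality and Edmonds' Problem}\label{UniSec}

We now realize an arbitrary symbolic determinant by a quadratic pattern. Call a square matrix \emph{elementary} if each of its entries is either zero or an indeterminate. The first lemma is a standard path construction in the manner of Valiant \cite{Valiant}. Polynomials are understood to be given as sums of terms, with coefficients in binary and monomials written out as products.

\begin{lemma}\label{elementary}
Given a square matrix $N$ over $\mathbb Z[\xi_1,\ldots,\xi_m]$, one can construct in polynomial time an elementary matrix $L$ in $\xi_0,\ldots,\xi_m$ such that
\[
\det L\,\big|_{\xi_0=1}=\det N.
\]
In particular, $\det L=0$ if and only if $\det N=0$.
\end{lemma}

\begin{proof}
Write each entry of $N$ as a sum of terms $\pm2^h\xi_{k_1}\cdots\xi_{k_r}$. We form an acyclic directed graph with an initial vertex for each row and a terminal vertex for each column. A \emph{diamond} consists of two internally disjoint paths of length two with the same ends, all edges being labeled $1$.

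For each term of $N_{ij}$, join the $i$th initial vertex to the $j$th terminal vertex by placing the following in series, using new internal vertices: an edge labeled $1$; then $h$ diamonds; then edges labeled $\xi_{k_1},\ldots,\xi_{k_r}$; and finally one or two edges labeled $1$. This creates $2^h$ paths, all with the same number $\nu\geq1$ of internal vertices. Choose the number of final edges so that $(-1)^\nu$ is the sign of the term.

Let $P_1,P_2,P_3$ be the matrices of edge labels from initial to internal, from internal to internal, and from internal to terminal vertices. Since $P_2$ is nilpotent, we have $\det(I+P_2)=1$ and
\[
-P_1(I+P_2)^{-1}P_3\,=\,\sum_{\nu\geq1}(-1)^\nu P_1P_2^{\nu-1}P_3\,=\,N.
\]
Taking a Schur complement gives
\[
\det\begin{pmatrix}0&P_1\\ P_3&I+P_2\end{pmatrix}=\det N.
\]
Replace each entry $1$ of this block matrix by $\xi_0$ to obtain $L$. The last assertion holds because $\det L$ is homogeneous.
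\end{proof}

For an $n\times n$ matrix $L$ and a permutation $\pi$, put $L_\pi=\prod_iL_{i,\pi(i)}$.

\begin{theorem}[Universality]\label{universality}
Let $d\geq3$, and let $L$ be an $n\times n$ elementary matrix in $\xi_0,\ldots,\xi_m$. There is a set $A$ of $q(q-1)$ monomials of degree $d$ in $q=O(n^3+m)$ variables with the following properties:
\begin{itemize}
\item[(i)] There are distinct monomials $b_0,b_0',\ldots,b_m,b_m'$ outside $A$ and a nonzero Laurent polynomial $D$ in the $c_b$ such that
\[
\det\mathcal M_A\,=\,D\cdot\det L\bigl(c_{b_0}/c_{b_0'},\ldots,c_{b_m}/c_{b_m'}\bigr).
\]
In particular, $A$ is removable if and only if $\det L\neq0$.
\item[(ii)] The set $A$ has a matching if and only if $L_\pi\neq0$ for some $\pi$.
\item[(iii)] If each nonzero value of $L_\pi$ is attained by at least two permutations, then $A$ has no acyclic matching.
\end{itemize}
For fixed $d$, the set $A$ can be computed from $L$ in polynomial time.
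\end{theorem}

\begin{proof}
Let $E$ be the set of positions of the nonzero entries of $L$, and write $L_{ij}=\xi_{k(e)}$ for $e=(i,j)\in E$. Let $W$ consist of the sources and sinks
\[
S=\{v,v_1,\ldots,v_n\}\cup\{u_e:e\in E\},\qquad T=\{l,l',t_1,\ldots,t_n\},
\]
and further variables $w,w_0,\ldots,w_m$. With $i,j,j'$ ranging over $\{1,\ldots,n\}$, define
\begin{align*}
\Lambda&=\{t_j/v\}_j\,\cup\,\{l/u_e,\ l'/u_e,\ t_j/v_i: e=(i,j)\in E\},\\
R&=\{v_iw\}_i\,\cup\,\{u_ev,\ u_ew_{k(e)},\ u_ev_i: e=(i,j)\in E\},\\
Z&=\{vl'\}\cup\{v_il\}_i\cup\{lt_j,\ l't_j\}_j\cup\{u_et_{j'}: e=(i,j)\in E,\ j'\neq j\}.
\end{align*}
Condition (P1) is clear. A move of $\Lambda$ that applies to a member of $Z$ turns it into some $lt_j$ or $l't_j$, so (P2) holds. Let $K$ be the matrix of this pattern, and let $A$ be the set given by Proposition~\ref{completion}. The bound on $q$ and the assertion about running time follow from the explicit definitions.

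To compute $\det K$, we write its rows as linear forms. Let $X_j$ be the coordinate belonging to the column $t_j/v$. For $e=(i,j)\in E$, let $Y_e,Y_e',Y_e''$ be those belonging to $l/u_e$, $l'/u_e$, and $t_j/v_i$. With $k=k(e)$, the rows of $K$ are
\begin{align}
u_ev:&\qquad [u_et_j]\,X_j+[vl]\,Y_e,\label{r1}\\
u_ew_k:&\qquad [w_kl]\,Y_e+[w_kl']\,Y_e',\label{r2}\\
u_ev_i:&\qquad [v_il']\,Y_e'+[u_et_j]\,Y_e'',\label{r3}\\
v_iw:&\qquad \textstyle\sum_{j:\,(i,j)\in E}\,[wt_j]\,Y''_{(i,j)}.\label{r4}
\end{align}
All other entries vanish by the choice of $Z$.

The rows \eqref{r1}--\eqref{r3} and the columns $Y_e,Y_e',Y_e''$ form a triangular block with diagonal entries $[vl]$, $[w_kl']$, $[u_et_j]$. Setting these three linear forms equal to zero and solving in succession, we find that the factor $[u_et_j]$ cancels:
\[
Y_e''\,=\,-\frac{[v_il']}{[vl]}\cdot\frac{[w_kl]}{[w_kl']}\,X_j .
\]
Put $\xi_k=[w_kl]/[w_kl']$. Substitution in \eqref{r4} shows that the Schur complement of the triangular block has $(i,j)$ entry
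\[
-\frac{[v_il']}{[vl]}\cdot L_{ij}\cdot[wt_j].
\]
This is $L$ with its rows and columns rescaled. Hence $\det K$ is, up to sign, a Laurent monomial times $\det L$. Since $\det\mathcal M_A=\pm\det M_0\det K$, the identity in (i) holds with $b_k=\omega ow_kl$ and $b_k'=\omega ow_kl'$. The quotients $c_{b_k}/c_{b_k'}$ are algebraically independent, so Proposition~\ref{rank criterion} gives the rest of (i).

A matching of $A$ amounts to a choice of nonzero entries of $\mathcal M_A$, one in each row and column. By the block triangular form, it consists of such a choice for $M_0$ and such a choice for $K$. A choice for $M_0$ exists because $\det M_0\neq0$.

In a choice for $K$, row \eqref{r4} uses a column $Y_e''$ with $e=(i,\pi(i))$. For this $e$, the rows \eqref{r3}, \eqref{r2}, \eqref{r1} are then forced to use $Y_e'$, $Y_e$, $X_{\pi(i)}$, respectively. For every other $e$, they must use $Y_e''$, $Y_e'$, $Y_e$. Thus the choices for $K$ correspond bijectively to the permutations $\pi$ with $L_\pi\neq0$, which proves (ii). The product of the chosen entries is
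\[
\prod_{e=(i,j)\in E}[vl][w_{k(e)}l'][u_et_j]\;\cdot\;\prod_{i=1}^n\frac{[v_il'][wt_i]}{[vl]}\;\cdot\;L_\pi ,
\]
and this depends on $\pi$ only through $L_\pi$. Under the hypothesis of (iii), we can therefore change the choice for $K$ in any matching without changing the multiset of products $af(a)$.
\end{proof}

We regard Wakeford's problem as a decision problem whose input is the list of exponent vectors of $A$. The input of Edmonds' problem is a square matrix of linear forms with integer coefficients, and the question is whether its determinant is nonzero.

\begin{corollary}\label{equivalence}
For each fixed $d\geq3$, Wakeford's problem in degree $d$ and Edmonds' problem are equivalent under deterministic polynomial-time many-one reductions. This remains true when Wakeford's problem is restricted to sets of exactly $q(q-1)$ monomials.
\end{corollary}

\begin{proof}
Lemma~\ref{elementary} and Theorem~\ref{universality} give one reduction. For the other, a set with $|A|>q(q-1)$ is not removable, and we send it to the $1\times1$ zero matrix. Otherwise, we enlarge $\mathcal M_A$ to a square matrix by adding rows of new indeterminates. The result is nonsingular if and only if $\mathcal M_A$ has rank $|A|$.
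\end{proof}

Kabanets and Impagliazzo \cite{KI} proved the following. If identically vanishing symbolic determinants over $\mathbb Z$ can be recognized in nondeterministic subexponential time, then either $\mathrm{NEXP}\not\subseteq\mathrm{P/poly}$ or the permanent has no arithmetic formulas of polynomial size over $\mathbb Z$. Combining this with Corollary~\ref{equivalence}, we obtain the next statement.

\begin{corollary}\label{lower bounds}
Suppose that the nonremovable sets of cubic monomials are characterized by the existence of a certificate of polynomial size that can be checked in deterministic polynomial time. Then either $\mathrm{NEXP}\not\subseteq\mathrm{P/poly}$ or the permanent has no arithmetic formulas of polynomial size over $\mathbb Z$.
\end{corollary}

A subset violating Hall's condition is a certificate of this kind for the absence of a matching. The following consequence of Theorem~\ref{universality} makes no reference to complexity.

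\begin{corollary}\label{neither}
For every $d\geq3$, there are sets of $q(q-1)$ monomials of degree $d$, for suitable $q$, of each of the following kinds:
\begin{itemize}
\item[(i)] sets that have a matching but are not removable;
\item[(ii)] sets that are removable but have no acyclic matching.
\end{itemize}
\end{corollary}

\begin{proof}
Apply Theorem~\ref{universality} to the matrices
\[
\begin{pmatrix}\xi_0&\xi_0\\ \xi_0&\xi_0\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}0&\xi_0&\xi_1\\ \xi_0&0&\xi_2\\ \xi_1&\xi_2&0\end{pmatrix}.
\]
The first is singular and has no zero entry. The determinant of the second has exactly two nonzero terms, both equal to $\xi_0\xi_1\xi_2$.
\end{proof}

\section{Fractional Matchings and an Asymptotic Criterion}\label{FracSec}

The sets constructed above use every move, and some monomials have about $q$ neighbors in them. In this section we prove that $\mathcal M_A$ has full rank when $A$ can be matched with a little room to spare and without concentrating on any one product.

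\begin{definition}\label{fractional def}
An \emph{edge} of $A$ is a pair $(a,\beta)\in A\times B$ such that $a\beta$ is a monomial outside $A$. An \emph{$(\varepsilon,\delta)$-matching} of $A$ is a nonnegative function $p$ on the edges such that
\[
\sum_{\beta}p(a,\beta)=1,\qquad
\sum_{a}p(a,\beta)\leq1-\varepsilon,\qquad
\sum_{a\beta=b}p(a,\beta)\leq\delta
\]
for every $a\in A$, every $\beta\in B$, and every monomial $b$, respectively.
\end{definition}

For an edge $(a,\beta)$ with $\beta=x'/x$, put $m(a,\beta)=\deg_x(a)$. The corresponding entry of $\mathcal M_A$ is $m(a,\beta)c_{a\beta}$. We may rescale the rows, the columns, and the indeterminates of $\mathcal M_A$ without changing its rank. The next lemma selects the scaling by the entropy method familiar from matrix scaling (compare \cite{Csiszar}).

\begin{lemma}\label{scaling}
Let $\varepsilon,\delta>0$. If $A$ has an $(\varepsilon,\delta)$-matching, then it has an $(\varepsilon/2,2\delta)$-matching of the form
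\[
p(a,\beta)\,=\,m(a,\beta)^2\,\rho_a\,\gamma_\beta\,\lambda_{a\beta},
\]
where all $\rho_a,\gamma_\beta,\lambda_b$ are positive real numbers.
\end{lemma}

\begin{proof}
The $(\varepsilon/2,2\delta)$-matchings form a compact polytope $\mathcal P$. It contains a strictly positive point, obtained by mixing the given matching with a small multiple of the function that is uniform on the edges at each $a$. Let $p$ minimize
\[
\sum_{(a,\beta)}p(a,\beta)\left(\log\frac{p(a,\beta)}{m(a,\beta)^2}-1\right)
\]
on $\mathcal P$, where $0\log0=0$. If a coordinate of $p$ were zero, the one-sided derivative toward a strictly positive point would be $-\infty$. Hence $p$ is strictly positive.

The constraints are linear, so the gradient at $p$ is a linear combination of the gradients of the three kinds of sums in Definition~\ref{fractional def}. In other words, $\log\bigl(p(a,\beta)/m(a,\beta)^2\bigr)$ is the sum of a function of $a$, a function of $\beta$, and a function of $a\beta$.
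\end{proof}

We now state the result on random matrices that we need. Let $H_0,\ldots,H_r$ be real symmetric $N\times N$ matrices, where $N\geq2$, and let $g_1,\ldots,g_r$ be independent standard real Gaussians. Let $\ell_1,\ldots,\ell_r$ be the creation operators on the full Fock space over $\mathbb C^r$. They satisfy $\ell_i^*\ell_i=1$ and $\ell_i^*\ell_j=0$ for $i\neq j$, and the operators $\ell_i+\ell_i^*$ form a free semicircular family. Define
\[
X=H_0+\sum_{i=1}^r g_iH_i,\qquad
X_{\mathrm{free}}=H_0\otimes1+\sum_{i=1}^r H_i\otimes(\ell_i+\ell_i^*),
\]
and, using operator norms,
\[
\sigma^2=\Bigl\|\sum_{i=1}^rH_i^2\Bigr\|,\qquad
v^2=\bigl\|\bigl(\operatorname{tr}H_iH_j\bigr)_{1\leq i,j\leq r}\bigr\|.
\]

\begin{theorem}[Bandeira--Boedihardjo--van Handel]\label{freeness}
There is an absolute constant $C$ such that, with positive probability, every eigenvalue of $X$ lies within distance
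\[
C\,(\sigma v)^{1/2}(\log N)^{3/4}
\]
of the spectrum of $X_{\mathrm{free}}$.
\end{theorem}

This is the case $t=1$ of \cite[Theorem 2.10]{BBvH}. Our $v^2$ is the norm of the covariance matrix of the entries of $X$. The additional parameter $\sigma_*$ occurring there is at most $\min\{\sigma,v\}$, and its contribution has been absorbed into the constant. The use of this theorem to bound a smallest singular value also comes from \cite{BBvH}; we give the argument in the form required here.

\begin{theorem}[Fractional matching criterion]\label{fractional criterion}
There is an absolute constant $0<c\leq1$ with the following property. Let $0<\varepsilon<1$, and let $A$ be a set of monomials of any degree $d$ in $q\geq2$ variables. If $A$ has an $(\varepsilon,\delta)$-matching with
\[
\delta=\frac{c\,\varepsilon^4}{\log^3q},
\]
then $A$ is removable.
\end{theorem}

\begin{proof}
We may assume that $A$ is nonempty. Take $p,\rho,\gamma,\lambda$ as in Lemma~\ref{scaling}. For each monomial $b\notin A$, let $Y_b$ be the $A\times B$ matrix with entry $\sqrt{p(a,\beta)}$ at each edge satisfying $a\beta=b$, and zeros elsewhere. Put
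\[
Y=\sum_bg_bY_b,\qquad Y_{\mathrm{free}}=\sum_bY_b\otimes(\ell_b+\ell_b^*).
\]
The matrix $Y$ is obtained from $\mathcal M_A$ by substituting $c_b=\sqrt{\lambda_b}\,g_b$, multiplying row $a$ by $\sqrt{\rho_a}$, and multiplying column $\beta$ by $\sqrt{\gamma_\beta}$. By Proposition~\ref{rank criterion}, it suffices to show that $Y^*$ is injective with positive probability.

Each $Y_b$ has at most one nonzero entry in any row or column. Thus $Y_bY_b^*$ and $Y_b^*Y_b$ are diagonal, and the conditions on $p$ become
\begin{equation}\label{variances}
\sum_bY_bY_b^*=I,\qquad
\Bigl\|\sum_bY_b^*Y_b\Bigr\|\leq1-\frac\varepsilon2,\qquad
\operatorname{tr}Y_bY_b^*\leq2\delta .
\end{equation}

We first bound $Y_{\mathrm{free}}^*$ from below. Write $Y_{\mathrm{free}}^*=U+V$, where
\[
U=\sum_bY_b^*\otimes\ell_b,\qquad V=\sum_bY_b^*\otimes\ell_b^* .
\]
The relations among the $\ell_b$ give
\[
U^*U=\sum_bY_bY_b^*\otimes1,\qquad VV^*=\sum_bY_b^*Y_b\otimes1 .
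\]
By \eqref{variances}, $U$ is an isometry and $\|V\|\leq\sqrt{1-\varepsilon/2}\leq1-\varepsilon/4$. Setting $\tau=\varepsilon/4$, we conclude that
\begin{equation}\label{gap}
Y_{\mathrm{free}}Y_{\mathrm{free}}^*\,\geq\,\tau^2 .
\end{equation}

We apply Theorem~\ref{freeness} to
\[
X=\begin{pmatrix}\tau I&Y\\ Y^*&0\end{pmatrix},\qquad
X_{\mathrm{free}}=\begin{pmatrix}\tau I&Y_{\mathrm{free}}\\ Y_{\mathrm{free}}^*&0\end{pmatrix},\qquad
H_b=\begin{pmatrix}0&Y_b\\ Y_b^*&0\end{pmatrix}.
\]
For real $\zeta\neq0$, taking a Schur complement shows that $X_{\mathrm{free}}-\zeta$ is invertible whenever
\[
Y_{\mathrm{free}}Y_{\mathrm{free}}^*-\zeta(\zeta-\tau)
\]
is invertible. If $|\zeta-\tau|\leq\tau/2$, then $\zeta(\zeta-\tau)\leq3\tau^2/4$, so this operator is invertible by \eqref{gap}. Hence the distance from $\tau$ to the spectrum of $X_{\mathrm{free}}$ is at least $\tau/2=\varepsilon/8$.

By \eqref{variances}, we have $\sigma=1$. The $H_b$ have disjoint supports, so their Gram matrix is diagonal and $v^2\leq4\delta$. Summing the conditions on $p$ gives $|A|\leq|B|$. Thus $N=|A|+|B|\leq2q^2$ and $\log N\leq3\log q$. It follows that
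\[
C(\sigma v)^{1/2}(\log N)^{3/4}\,\leq\,C(108c)^{1/4}\varepsilon\,<\,\varepsilon/8
\]
when $c$ is a sufficiently small absolute constant. Therefore, with positive probability, $\tau$ is not an eigenvalue of $X$. On this event $Y^*$ is injective, since a nonzero vector $\eta$ with $Y^*\eta=0$ would give an eigenvector $(\eta,0)$ of $X$ with eigenvalue $\tau$.
\end{proof}

Let $\Delta(A)$ denote the largest number of members of $A$ that are neighbors of a single monomial of degree $d$. When $\Delta(A)$ is small, the necessary condition \eqref{necessary} is close to sufficient.

\begin{corollary}[Dimension count]\label{dimension count}
Let $0<\varepsilon<1$, and let $c$ be the constant of Theorem~\ref{fractional criterion}. Suppose that
\[
\Delta(A)\,\leq\,\frac{c\,\varepsilon^4q}{64\log^3q}
\qquad\text{and}\qquad
|A_J|\,\leq\,(1-\varepsilon)|J|(q-1)\quad\text{for all }J.
\]
Then $A$ is removable.
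\end{corollary}

\begin{proof}
If $A'\subseteq A$ and $J$ is the set of variables occurring in $A'$, then $|A'|\leq(1-\varepsilon)|J|(q-1)$. By the fractional form of Hall's theorem, there are numbers $\theta(a,x)\geq0$, defined when the variable $x$ divides $a\in A$, such that
\[
\sum_x\theta(a,x)=1\qquad\text{and}\qquad\sum_a\theta(a,x)\leq(1-\varepsilon)(q-1).
\]
The first hypothesis implies $\Delta(A)\leq\varepsilon(q-1)/2$. Hence, for each such pair $(a,x)$, at least $(1-\varepsilon/2)(q-1)$ of the pairs $(a,x'/x)$ are edges. Define $p$ by distributing $\theta(a,x)$ equally among these edges.

Each $a\in A$ then has total weight $1$, and each move has total weight at most
\[
\frac{1-\varepsilon}{1-\varepsilon/2}\,\leq\,1-\frac\varepsilon2 .
\]
Every edge has weight at most $2/(q-1)\leq4/q$, and at most $\Delta(A)$ edges have a given product. So each product has total weight at most $c(\varepsilon/2)^4/\log^3q$. Now apply Theorem~\ref{fractional criterion} with $\varepsilon/2$ in place of $\varepsilon$.
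\end{proof}

\begin{example}\label{few variables}
Fix $d$ and $\varepsilon$, and suppose that the members of $A$ involve only $k=o(q/\log^3q)$ of the variables. Then $\Delta(A)\leq dk$. For large $q$, every such set satisfying $|A_J|\leq(1-\varepsilon)|J|(q-1)$ for all $J$ is therefore removable.

As a special case, let $d\geq3$ and let $A$ consist of all monomials of degree $d$ in $k$ variables. Removability means that a general hypersurface of degree $d$ in $\mathbb P^{q-1}$ contains a $(k-1)$-plane. Corollary~\ref{dimension count} gives this for large $q$ whenever
\[
\binom{k+d-1}{d}\,\leq\,(1-\varepsilon)k(q-1),
\]
since this inequality forces $k=O(\sqrt q)$. We thus recover an asymptotic form of the classical condition $\binom{k+d-1}{d}\leq k(q-k)$; see \cite{DM}.
\end{example}

\begin{example}\label{quadric example}
Let $q\geq6$, put $k=\lfloor q/2\rfloor+1$, and let $A$ consist of all quadratic monomials in $k$ of the variables. Then $\Delta(A)=2(k-1)\leq q$, and
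\[
|A_J|\,\leq\,\tfrac12|J|(k+1)\,\leq\,\tfrac12|J|(q-1)\qquad\text{for all }J.
\]
However, no permutation maps these $k$ variables into the other $q-k$. By Proposition~\ref{quadrics}, $A$ is not removable. Hence, for $\varepsilon=1/2$, the bound on $\Delta(A)$ in Corollary~\ref{dimension count} cannot be raised to $q$.
\end{example}

\end{document}
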